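\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\sd}{\operatorname{sd}}

\title{The Joint Crossing Number Is Hard\\ Already in the Torus and the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The joint crossing number of two graphs in a surface is the least number of crossings between them when each of the two is drawn as an embedding. Hlin\v{e}n\'y and Salazar proved that computing it is NP-hard from orientable genus~$6$ on, and Hlin\v{e}n\'y later lowered the genus to~$3$. We prove NP-hardness of this problem and of its homeomorphic variants in every closed surface other than the sphere and the projective plane, even for pairs of triangulations and for pairs of $3$-connected cubic graphs. In particular, the problem is hard in the torus, which is best possible among orientable surfaces. The proof is a direct reduction from {\sc Clique} using arrangements of closed geodesics.
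\end{abstract}

\section{Introduction}

Suppose that two disjoint graphs both embed in a surface $\Sigma$. How few crossings between them are needed to embed both at the same time? Negami~\cite{Neg} came to this question through diagonal flips of triangulations, and the minimum is now called the {\em joint crossing number}. One may leave the two embeddings free, prescribe each of them up to a homeomorphism of $\Sigma$, or, if $\Sigma$ is orientable, prescribe each of them up to an orientation-preserving homeomorphism.

The early work concerned bounds. Negami gave a general upper bound. Archdeacon and Bonnington~\cite{AB} found an exact formula for prescribed embeddings in the projective plane, and estimates that are tight up to a constant factor in the torus. Richter and Salazar~\cite{RS} treated embeddings of large representativity.

For a fixed surface $\Sigma$, the three variants give the following decision problems.

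\medskip
\noindent{\sc Joint Crossing Number}\\
{\bf Input:} Two graphs that embed in $\Sigma$, and an integer $K$.\\
{\bf Question:} Do they have a joint embedding with at most $K$ crossings?

\medskip
\noindent{\sc Joint Homeomorphic Crossing Number}\\
{\bf Input:} Two graphs $G_1,G_2$, each embedded in $\Sigma$, and an integer $K$.\\
{\bf Question:} Are there homeomorphisms $h_1,h_2$ of $\Sigma$ such that $h_1(G_1)$ and $h_2(G_2)$ form a joint embedding with at most $K$ crossings?

\medskip
\noindent{\sc Joint OP-Homeomorphic Crossing Number} (for orientable $\Sigma$)\\
{\bf Input:} As in the previous problem.\\
{\bf Question:} Are there such $h_1,h_2$ that both preserve the orientation?

\medskip
All three are trivial in the sphere, and the formula of~\cite{AB} solves the second one in the projective plane in polynomial time. Hlin\v{e}n\'y and Salazar~\cite{HS} proved that the three problems are NP-hard in every orientable surface of genus at least~$6$, even for simple $3$-connected graphs. They start from the anchored crossing number of Cabello and Mohar~\cite{CM}, and they spend one handle for each vertex that has to be held in a prescribed face. They also outline a non-orientable version, with one crosscap for each such vertex.

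The best previous bound that we know of is genus~$3$, due to Hlin\v{e}n\'y~\cite{H25}. It follows from his theorem that the anchored problem is hard with three anchors per graph. As he points out, the anchored problem is easy with two anchors, so the genus cannot be lowered further by saving anchors. We use a different method and reach genus~$1$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any closed surface other than the sphere and the projective plane. Then {\sc Joint Crossing Number}, {\sc Joint Homeomorphic Crossing Number} and, if $\Sigma$ is orientable, {\sc Joint OP-Homeomorphic Crossing Number} are NP-hard in $\Sigma$. This holds even under either one of the following restrictions:
\begin{enumerate}[(a)]
\item both graphs are simple triangulations of $\Sigma$;
\item both graphs are simple, $3$-connected and cubic.
\end{enumerate}
\end{theorem}

The theorem settles the complexity of all three problems in all orientable surfaces, and that of the homeomorphic problem in all closed surfaces.

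The idea of the proof is as follows. We give the torus or the Klein bottle a flat metric. The first graph is a union of closed geodesics of pairwise different directions. The second graph is the dual of a larger arrangement, which offers several parallel {\em lanes} in each of these directions, and it is weighted so that crossings measure length. In a drawing with few crossings, every geodesic has to stay straight, and so it selects a lane. Three geodesics through a common vertex must select three concurrent lanes. Concurrency is a linear equation in the positions of the lanes, and these equations can express that the selected lanes describe a clique.

Reading crossings as lengths in the dual graph is standard; see, e.g., \cite{CE}. Geodesic drawings were related to upper bounds on the joint crossing number by Hubard, Kalu\v{z}a, de Mesmay and Tancer~\cite{HKMT}. From~\cite{HS} we take the use of edge weights and the plan of treating all three variants by one reduction. We do not use the anchored crossing number.

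Section~\ref{sec:basic} fixes the terminology and collects some tools. The arrangements are built in Section~\ref{sec:arr}, and Section~\ref{sec:red} gives the reduction for weighted graphs in the torus and the Klein bottle. In Section~\ref{sec:proof} we raise the genus and remove the weights. Section~\ref{sec:concl} contains two further results: W[1]-hardness in the size of one of the graphs, and a negative answer to a question of~\cite{HS} about optimal drawings in the torus.

\section{Basic Concepts}\label{sec:basic}

Surfaces are closed and connected. Graphs may have loops and parallel edges unless they are called simple. A {\em map} is an embedded graph all of whose faces are open discs. In a {\em joint embedding} of $(G_1,G_2)$, each $G_i$ is embedded, no vertex of one graph lies on the other graph, and the two graphs meet in finitely many points, the {\em crossings}. Touchings can be removed locally, so we take all crossings to be transversal.

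If $G_1,G_2$ come with embeddings, a joint embedding of the form $(h_1(G_1),h_2(G_2))$, where $h_1,h_2$ are homeomorphisms of $\Sigma$, is called {\em homeomorphic}. By applying $h_2^{-1}$, we may always assume that $G_2$ stays in place. A homeomorphic joint embedding is {\em faithful} if $\Sigma$ is non-orientable, or if $h_1,h_2$ can be taken to preserve the orientation.

In a {\em weighted} graph every edge $e$ has an integer weight $w(e)\ge0$. A crossing of $e$ with $e'$ costs $w(e)w(e')$, and the {\em cost} of a joint embedding is the sum over its crossings. All numbers in our instances are written in unary.

Throughout, $(X,k)$ is an instance of {\sc Clique}, where $X$ is a simple graph on $\{1,\dots,n\}$ with at least one edge, and $2\le k\le n$. Let $G_1,G_2$ be weighted maps in $\Sigma$ and let $K,L$ be integers. We say that $(G_1,G_2,K,L)$ {\em encodes} $(X,k)$ if the following hold.
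\begin{enumerate}[(E1)]
\item If $X$ has a $k$-clique, then some faithful joint embedding of $(G_1,G_2)$ has cost at most $K$ and has at most $L$ crossings.
\item If some homeomorphic joint embedding of $(G_1,G_2)$ has cost at most $K$, then $X$ has a $k$-clique.
\end{enumerate}
The role of $L$ is to control the crossings on edges of weight zero.

The {\em face-width} of a map is the least number of times that a noncontractible closed curve meets it. We use the following theorem.

\begin{theorem}[Seymour and Thomas~\cite{ST}; see also Mohar~\cite{Moh}]\label{thm:unique}
For every surface $\Sigma$ there is an integer $\rho(\Sigma)$ with the following property. If a simple $3$-connected graph is embedded in $\Sigma$ with face-width at least $\rho(\Sigma)$, then every embedding of this graph in $\Sigma$ is the image of the given one under a homeomorphism of~$\Sigma$.
\end{theorem}

The next two lemmas allow us to add edges of weight zero to a joint embedding.

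\begin{lemma}\label{lem:star}
Consider a joint embedding of $(G_1,G_2)$ with $x$ crossings, a face $F$ of $G_1$, and $d$ distinct corners of $F$. One can add to $G_1$ a vertex in $F$, joined inside $F$ to these corners, so that $G_1$ stays embedded and at most $d\,(x+|E(G_2)|)$ new crossings arise.
\end{lemma}
\begin{proof}
The crossings cut the edges of $G_2$ into $x+|E(G_2)|$ arcs, and these arcs cut $F$ into regions. The adjacency graph of the regions is connected. Following a spanning tree of it, we embed in $F$ a tree that has a leaf at each given corner and crosses every arc at most once. Place the new vertex at an inner point of this tree, off $G_2$, and draw its $d$ edges side by side along the tree.
\qed\end{proof}

The {\em barycentric subdivision} $\sd G$ of a map $G$ is obtained by subdividing each edge with a {\em midpoint}, and then joining a new {\em centre} in each face to all corners of that face. The two halves of an edge inherit its weight, and the other new edges get weight zero. Subdividing twice or more yields a simple triangulation.

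\begin{lemma}\label{lem:sd}
\begin{enumerate}[(i)]
\item If $(G_1,G_2,K,L)$ encodes $(X,k)$, then one can compute in polynomial time an integer $L'$ such that $(\sd G_1,\sd G_2,K,L')$ encodes $(X,k)$.
\item The face-width of $\sd G$ is at least twice that of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For (E2), delete the new edges. For (E1), subdivide the edges in the given drawing and apply Lemma~\ref{lem:star}, first to all faces of $G_1$ and then to all faces of $G_2$. The faces are discs, so the result is faithful, and its cost is unchanged. The first round leaves at most $L_1:=L+4|E(G_1)|(L+|E(G_2)|)$ crossings. The second leaves at most $L':=L_1+4|E(G_2)|(L_1+|E(\sd G_1)|)$.

(ii) All faces of $\sd G$ are triangles. Hence a closed curve that meets $\sd G$ exactly $r$ times is homotopic to a closed walk of length at most $r$ in $\sd G$. A passage of this walk through a midpoint can be rerouted along the quadrilateral around that midpoint, using at most two edges. After all such changes, the walk alternates between centres and vertices of $G$, and so it meets $G$ at most $r/2$ times.
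\qed\end{proof}

Finally, as is common in reductions from {\sc Clique}, we represent vertices by the elements of a Sidon set. Put $\sigma_n(v):=2nv^2+v$.

\begin{lemma}\label{lem:sidon}
For $v,v'\in\{1,\dots,n\}$, the sum $\sigma_n(v)+\sigma_n(v')$ determines the multiset $\{v,v'\}$.
\end{lemma}
\begin{proof}
Its residue modulo $2n$ determines $v+v'\in\{2,\dots,2n\}$. The sum then determines $v^2+v'^2$, and hence also $vv'$.
\qed\end{proof}

\section{Arrangements of Closed Geodesics}\label{sec:arr}

In this section and the next, $\Sigma_0=\RR^2/\Gamma$ is the flat torus or the flat Klein bottle. For the torus, $\Gamma$ is the group of translations by $\ZZ^2$. For the Klein bottle, $\Gamma$ is generated by $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(x+1,-y)$. We identify a translation with its vector, and $|\cdot|$ denotes Euclidean length when applied to vectors and segments. All our line arrangements will be invariant under $\ZZ^2$ and under $(x,y)\mapsto(x,-y)$, so they project to both surfaces.

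\subsubsection*{Types of lines.}
Let $\ee_1,\dots,\ee_k$ be the standard basis of $\RR^k$. The set of {\em types} is $U:=U^+\cup(-U^+)$, where
\[ U^+:=\{\ee_i+\ee_j:\ 1\le i\le j\le k\}. \]
The type $2\ee_i$ will select the $i$-th vertex of a clique, and the type $\ee_i+\ee_j$ with $i<j$ will check an adjacency. The triples $\{2\ee_i,\ee_i+\ee_j,2\ee_j\}$ with $i<j$, and their negatives, are called {\em special}.

The special triples are the only collinear triples in $U$. Indeed, suppose that $u_2$ lies strictly between $u_1$ and $u_3$. Every type has coordinate sum $\pm2$, so the three sums agree, and we may assume that all three types are in $U^+$. Then the supports of $u_1$ and $u_3$ are contained in that of $u_2$, which forces the triple to be special.

Let $a:=(\sigma_k(1),\dots,\sigma_k(k))$, and let the {\em slope} of a type $u$ be $a_u:=\langle u,a\rangle$. By Lemma~\ref{lem:sidon}, the slopes are pairwise distinct nonzero integers. Put $D:=\max_{u\in U}a_u$. Given three distinct types $u_1,u_2,u_3$, we write
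\[ [z_1,z_2,z_3]:=(a_{u_2}-a_{u_3})z_1+(a_{u_3}-a_{u_1})z_2+(a_{u_1}-a_{u_2})z_3 . \]
The three lines $y=a_{u_r}x+z_r$, $r=1,2,3$, are concurrent if and only if $[z_1,z_2,z_3]=0$. Moreover,
\begin{equation}\label{eq:bracket}
 \bigl|[z_1,z_2,z_3]\bigr|\le 6D\max_r|z_r| .
\end{equation}
For a special triple with middle point $u_2$, the bracket is a nonzero multiple of $z_1-2z_2+z_3$.

\begin{lemma}\label{lem:b}
In time polynomial in $k$ one can find $b\in\{0,\dots,|U|^3\}^k$ such that the numbers $b_u:=\langle u,b\rangle$ satisfy $[b_{u_1},b_{u_2},b_{u_3}]=0$ exactly for the special triples.
\end{lemma}
\begin{proof}
The bracket is a linear form in $b$ with coefficient vector $[u_1,u_2,u_3]\in\ZZ^k$. This vector is zero for a special triple. For any other triple it is nonzero, because the three points are affinely independent. We choose the coordinates of $b$ in order. A form whose last nonzero coefficient is the $i$-th one forbids at most one value of the $i$-th coordinate, and there are at most $|U|^3$ forms.
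\qed\end{proof}

\subsubsection*{Shifted lines.}
Set
\[ S:=2\sigma_n(n),\qquad \delta:=\frac1{20D\,(2|U|^3+1)},\qquad \eta:=\frac{\delta}{12DS}. \]
For a type $u$, a real {\em shift} $s\in[-S,S]$ and a {\em level} $m\in\ZZ$, define the {\em slanted line}
\[ \ell(u,s,m):\quad y=a_ux+\delta b_u+\eta s+m . \]
The constants are chosen so that
\begin{equation}\label{eq:offset}
 |\delta b_u+\eta s|\le\frac1{20D}.
\end{equation}
The {\em vertical lines} are the lines $x=\frac1{4D}+m$, $m\in\ZZ$. An integer translation changes only the level of a slanted line, and the reflection $(x,y)\mapsto(x,-y)$ takes $\ell(u,s,m)$ to $\ell(-u,-s,-m)$.

Let $Z\subseteq\Sigma_0$ be the projection of the closed disc with centre $(0,\frac12)$ and radius $\frac1{8D}$. By~\eqref{eq:offset}, the projections of all slanted and vertical lines avoid $Z$. We reserve this disc for raising the genus later.

\begin{lemma}\label{lem:conc}
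\begin{enumerate}[(i)]
\item Three lines $\ell(u_r,s_r,m_r)$, $r=1,2,3$, of distinct types are concurrent if and only if their types form a special triple and $[s_1,s_2,s_3]=[m_1,m_2,m_3]=0$.
\item Two slanted lines of distinct types never meet on a vertical line.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The lines are concurrent exactly when
\[ [m_1,m_2,m_3]+\delta\,[b_{u_1},b_{u_2},b_{u_3}]+\eta\,[s_1,s_2,s_3]=0 . \]
The first term is an integer. By~\eqref{eq:bracket} and~\eqref{eq:offset}, the sum of the other two has absolute value less than~$1$. The second term is an integer multiple of $\delta$, while the third has absolute value at most $6DS\eta=\delta/2$. So the equation holds if and only if all three terms vanish, and Lemma~\ref{lem:b} applies.

(ii) After an integer translation we may assume that the vertical line is $x=\frac1{4D}$. The two slopes differ by at least $1$ and at most $2D$. By~\eqref{eq:offset}, the intersection point has $|x|\le\frac1{10D}$ if the two levels are equal, and $|x|\ge\frac9{20D}$ otherwise.
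\qed\end{proof}

\subsubsection*{The first map.}
For $s\in[0,S/2]^k$, consider the arrangement of all vertical lines and all lines $\ell(u,\langle u,s\rangle,m)$ with $u\in U$ and $m\in\ZZ$. We view it as a plane graph whose vertices are the intersection points, and we let $R(s)$ be its projection to $\Sigma_0$. The faces of the arrangement are bounded convex polygons. No nontrivial element of $\Gamma$ preserves such a polygon, since it would fix the centroid. Hence $R(s)$ is a map. Put $R:=R(0)$, and note that $R$ depends only on $k$ and $\Sigma_0$.

\begin{lemma}\label{lem:move}
For every $s\in[0,S/2]^k$ there is a homeomorphism of $\Sigma_0$ that takes $R$ to $R(s)$ and fixes $Z$ pointwise. In the torus it preserves the orientation.
\end{lemma}
\begin{proof}
Follow the plane arrangement of $R(\tau s)$ as $\tau$ goes from $0$ to $1$. The lines move continuously, keep their slopes and stay distinct. The shifts of a special triple always have bracket zero, because they depend linearly on the type. So by Lemma~\ref{lem:conc}, the set of concurrent triples of lines does not depend on $\tau$. Neither does the order of the vertices on any line.

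The initial and final arrangements are therefore isomorphic as cell decompositions of the oriented plane, by an isomorphism that commutes with $\Gamma$. We realize it in $\Sigma_0$ cell by cell. No line meets $Z$ during the motion, so $Z$ lies in corresponding faces of $R$ and $R(s)$. The homeomorphism between these two faces preserves the orientation given by $Z$, and so it can be chosen to fix $Z$ pointwise.
\qed\end{proof}

The edges of $R$ are partitioned into closed trails, which we call the {\em geodesics} of $R$. Each geodesic $C$ is the projection of a line $\widetilde C$, whose stabilizer in $\Gamma$ is generated by a translation $t_C$. They are as follows.
\begin{itemize}
\item In both surfaces there is one {\em vertical geodesic}, with line $x=\frac1{4D}$ and translation $(0,1)$.
\item In the torus, each $u\in U$ gives a geodesic $C_u$, with line $\ell(u,0,0)$ and translation $(1,a_u)$.
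\item In the Klein bottle, the types $u$ and $-u$ have the same projection. Each $u\in U^+$ gives a geodesic $C_u$, with line $\ell(u,0,0)$ and translation $(2,2a_u)$.
\end{itemize}
We give the edges of the vertical geodesic weight $\omega:=3|U|(D+1)\ge36$, and all other edges of $R$ weight~$1$. Write $w(C)$ for the common weight of the edges of $C$. In both surfaces we have $\sum_Cw(C)\le2\omega$ and
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sum_C w(C)\,|t_C|=\omega+\sum_{u\in U}\sqrt{1+a_u^2}\ \le\ \frac43\,\omega .
\end{equation}

\section{Reduction from Clique in the Torus and the Klein Bottle}\label{sec:red}

The graph $X$ enters through the second map. The following lines are called {\em lanes}:
\begin{enumerate}[(L1)]
\item the vertical lines;
\item the lines $\ell(2\ee_i,\,2\sigma_n(v),\,m)$ for $1\le i\le k$, $v\in V(X)$ and $m\in\ZZ$;
\item the lines $\ell(\ee_i+\ee_j,\,\sigma_n(v)+\sigma_n(v'),\,m)$ for $1\le i<j\le k$, $vv'\in E(X)$ and $m\in\ZZ$;
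\item the images of the lines in (L2) and (L3) under $(x,y)\mapsto(x,-y)$.
\end{enumerate}
Let $\widetilde M$ be the arrangement of the lanes, and let $M$ be its projection to $\Sigma_0$. As before, $M$ is a map. Only $O(|U|n^2D)$ lanes meet the unit square, so $M$ can be computed in polynomial time with rational arithmetic.

The intercepts of the slanted lanes and the abscissae of the vertical ones lie in $\eta\ZZ$. So for every vertex of $\widetilde M$ there is an integer $1\le d\le2D$ such that both of its coordinates lie in $(\eta/d)\ZZ$. Hence every edge $e$ of $\widetilde M$ has length $|e|\ge\mu:=\eta/(4D^2)$. Put
\[ \varepsilon:=\frac{\mu}{8\omega^4},\qquad N:=\frac{2\omega\,(|E(M)|+2)}{\varepsilon},\qquad
 K:=\sum_Cw(C)\bigl(\lceil N|t_C|\rceil+|E(M)|\bigr). \]
Both $N$ and $K$ are integers bounded by a polynomial in $n$, and
\begin{equation}\label{eq:K}
 K\le N\Lambda+2\omega\,(|E(M)|+1)<N(\Lambda+\varepsilon).
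\end{equation}

Let $B$ be the dual map of $M$, drawn in the usual way and so as to avoid $Z$. The edge of $B$ that crosses $e\in E(M)$ gets the weight $\lceil N|e|\rceil\ge1$. Each rounding above is applied to the square root of a single rational number, so the whole construction takes polynomial time.

\begin{theorem}\label{thm:flat}
\begin{enumerate}[(i)]
\item If $X$ has a $k$-clique, then there is a faithful joint embedding $(f(R),B)$ of cost at most $K$, where the homeomorphism $f$ fixes $Z$ pointwise.
\item If $(R,B)$ has a homeomorphic joint embedding of cost at most $K$, then $X$ has a $k$-clique.
\end{enumerate}
Since all weights are positive, $(R,B,K,K)$ therefore encodes $(X,k)$.
\end{theorem}

\begin{proof}
(i) Let $v_1,\dots,v_k$ form a clique, and put $s:=(\sigma_n(v_1),\dots,\sigma_n(v_k))$. Every line in the arrangement of $R(s)$ is a lane. Let $f$ be given by Lemma~\ref{lem:move}. For every geodesic $C$, the curve $f(C)$ is a closed trail in $M$ of Euclidean length $|t_C|$, and it crosses exactly the duals of its own edges. Their total weight is at most $N|t_C|+|E(M)|$. So the cost is at most $K$.

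\smallskip
(ii) Let $(h(R),B)$ have cost at most $K$. Lift $h$ to a homeomorphism $\tilde h$ of the plane. It induces the automorphism $\theta:\gamma\mapsto\tilde h\gamma\tilde h^{-1}$ of $\Gamma$. Put $t'_C:=\theta(t_C)$.

The faces of the lift of $B$ correspond to the vertices of $\widetilde M$. By recording the faces and edges that the curve $\tilde h(\widetilde C)$ passes through, we obtain a two-way infinite walk $W_C$ in $\widetilde M$, which is periodic under $t'_C$. Let $|W_C|$ be the Euclidean length of one period. The crossings on $h(C)$ cost at least $w(C)N|W_C|$, so~\eqref{eq:K} gives
\begin{equation}\label{eq:short}
 \sum_Cw(C)\,|W_C|<\Lambda+\varepsilon .
\end{equation}

\smallskip\noindent{\em Step 1: every $t'_C$ is a translation by a nonzero integer vector, and}
\begin{equation}\label{eq:long}
 \sum_Cw(C)\,|t'_C|\ge\Lambda .
\end{equation}

In the Klein bottle, the centre of $\Gamma$ is generated by the translation $(2,0)$, and the commutator subgroup by $(0,2)$. So $\theta$ preserves each of these two vectors up to sign. The square of a glide reflection in $\Gamma$ is a horizontal translation, and hence also $\theta(0,1)=(0,\pm1)$. Thus $t'_C$ differs from $t_C$ at most in the signs of its coordinates, and~\eqref{eq:long} holds with equality.

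In the torus, $\theta\in GL_2(\ZZ)$. Note that $|W_C|\ge|t'_C|$. If $|\theta(0,1)|\ge\sqrt2$, then the vertical geodesic alone contributes at least $\sqrt2\,\omega>\frac43\omega+1$ to the sum in~\eqref{eq:short}, which contradicts~\eqref{eq:Lambda}. So $\theta(0,1)$ is a unit vector. Since $\det\theta=\pm1$, it follows that
\begin{equation}\label{eq:shear}
 \theta(x,y)=P(x,\,y+rx)
\end{equation}
for a signed permutation matrix $P$ and an integer $r$. By the triangle inequality,
\[ |\theta(1,a_u)|+|\theta(1,-a_u)|=|(1,a_u+r)|+|(1,a_u-r)|\ge2\,|(1,a_u)| . \]
Summing over $u\in U^+$ and adding the vertical geodesic gives~\eqref{eq:long}.

\smallskip\noindent{\em Step 2: every $W_C$ runs along a single lane, parallel to $t'_C$.}

The edge vectors of one period of $W_C$ sum to $t'_C$. If $\varphi_e$ is the angle between the traversed edge $e$ and $t'_C$, then
\[ |W_C|-|t'_C|=\sum_e|e|\,(1-\cos\varphi_e), \]
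where the sum runs over one period. This quantity is nonnegative for every $C$. By~\eqref{eq:short} and~\eqref{eq:long}, it is therefore less than $\varepsilon$ for every $C$.

Suppose that $\varphi_e\ne0$ for some $e$. The edge $e$ is parallel to an integer vector of length at most $D+1\le\omega$, and $|t'_C|<\Lambda+\varepsilon\le2\omega$. The determinant of these two vectors is an integer. So either $\varphi_e=\pi$ or $|\sin\varphi_e|\ge1/(2\omega^2)$. As $1-\cos\varphi\ge\frac12\sin^2\varphi$, in both cases $e$ contributes at least $\mu/(8\omega^4)=\varepsilon$ to the sum, a contradiction.

\smallskip\noindent{\em Step 3: the lane of $W_{C_u}$ has type $u$ or $-u$.}

In the Klein bottle this follows from the description of $t'_C$ in Step~1. In the torus, $\theta(0,1)$ is parallel to a lane and no lane is horizontal, so the matrix $P$ in~\eqref{eq:shear} is diagonal. The lane of $W_{C_u}$ thus has slope $\pm(a_u+r)$. Taking $a_u=D$ and $a_u=-D$, we get $D+|r|\le D$, and so $r=0$.

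\smallskip\noindent{\em Step 4: the lanes describe a clique.}

By Step~3, for each $i$ the lane of $W_{C_{2\ee_i}}$ has type $\pm2\ee_i$ and shift $\pm2\sigma_n(v_i)$, with equal signs, for some $v_i\in V(X)$. Fix $i<j$. Likewise, the lane of $W_{C_{\ee_i+\ee_j}}$ has type $\pm(\ee_i+\ee_j)$ and shift $\pm(\sigma_n(v)+\sigma_n(v'))$ for some $vv'\in E(X)$.

By Lemma~\ref{lem:conc}(i), the lines of these three geodesics meet in a point $p$, which projects to a vertex of $R$. The point $\tilde h(p)$ lies in a face of the lift of $B$, and the corresponding vertex of $\widetilde M$ lies on all three walks. So the three lanes are concurrent. By Lemma~\ref{lem:conc}(i) again, their types form a special triple, which means that their three signs agree, and their shifts have bracket zero. That is,
\[ \sigma_n(v_i)+\sigma_n(v_j)=\sigma_n(v)+\sigma_n(v') . \]
Lemma~\ref{lem:sidon} gives $\{v_i,v_j\}=\{v,v'\}$. Hence $v_i$ and $v_j$ are distinct and adjacent for all $i<j$.
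\qed\end{proof}

\section{Raising the Genus and Removing the Weights: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on, $\Sigma$ is a fixed surface other than the sphere and the projective plane. We first add the missing handles or crosscaps and block them with heavy edges.

\begin{proposition}\label{pro:genus}
Given $(X,k)$, one can construct in polynomial time weighted maps $G_1,G_2$ in $\Sigma$ and integers $K,L$ such that $(G_1,G_2,K,L)$ encodes $(X,k)$.
\end{proposition}
\begin{proof}
Let $\Sigma_0$ be the torus if $\Sigma$ is orientable, and the Klein bottle otherwise. Take $R,B,K$ from Section~\ref{sec:red}. If $\Sigma=\Sigma_0$, we are done by Theorem~\ref{thm:flat}. Otherwise $\Sigma$ is the connected sum of $\Sigma_0$ and a surface $\Sigma'$ other than the sphere.

Fix a joint embedding in $\Sigma'$ of two maps $Y_1,Y_2$, each with one vertex and one face. Form the connected sum along $Z$ and a disc of $\Sigma'$ that avoids $Y_1\cup Y_2$. Each of the embedded graphs $R\cup Y_1$ and $B\cup Y_2$ has one annular face, and all its other faces are discs. In each of the two annuli, choose one corner on either boundary walk, and join the two corners by a path of length two. This gives maps $G_1\supseteq R\cup Y_1$ and $G_2\supseteq B\cup Y_2$. Up to isotopy, two ways of routing such a path differ by Dehn twists, so the routing does not affect which joint embeddings are faithful. The edges of $Y_2$ get weight $K+1$. The edges of $Y_1$ and of the two paths get weight zero.

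Suppose that $X$ has a $k$-clique. The homeomorphism $f$ of Theorem~\ref{thm:flat}(i) extends to $\Sigma$ by the identity. So $f(R)\cup Y_1$ and $B\cup Y_2$ form a faithful joint embedding of cost at most $K$ with at most $K+O(1)$ crossings. Adding the two paths by Lemma~\ref{lem:star} proves (E1), with a polynomially bounded $L$.

For (E2), let $(h(G_1),G_2)$ have cost at most $K$. The weights of $R$ are positive, so $h(R)$ avoids $Y_2$. Identify $\Sigma\setminus Y_2$ with $\Sigma_0$ minus a point of $Z$, by a homeomorphism that is the identity on $\Sigma_0\setminus Z$. Then $h$ gives an embedding into $\Sigma_0$ of a thin closed regular neighbourhood $T$ of $R$.

If $R$ has $q$ faces in $\Sigma_0$, then $T$ has $q$ boundary circles and Euler characteristic $-q$. So the closure of $\Sigma_0\setminus h(T)$ has Euler characteristic $q$. It has at most $q$ components, and each of them has nonempty boundary. Hence it consists of $q$ discs, and $h|_T$ extends to a homeomorphism of $\Sigma_0$. We have obtained a homeomorphic joint embedding of $(R,B)$ in $\Sigma_0$ of cost at most $K$, and Theorem~\ref{thm:flat}(ii) yields a $k$-clique.
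\qed\end{proof}

Next we remove the weights, by a version of the folklore replacement of a heavy edge with a bunch of parallel paths (cf.~\cite{HS}). At the same time we make the two embeddings unique.

\begin{proposition}\label{pro:tri}
Given $(X,k)$, one can construct in polynomial time unweighted simple triangulations $H_1,H_2$ of $\Sigma$ and an integer $K'$ such that:
\begin{enumerate}[(i)]
\item if $X$ has a $k$-clique, then $(H_1,H_2)$ has a faithful joint embedding with at most $K'$ crossings;
\item if the abstract graphs $H_1,H_2$ have any joint embedding in $\Sigma$ with at most $K'$ crossings, then $X$ has a $k$-clique.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the quadruple of Proposition~\ref{pro:genus}. A map has face-width at least~$1$. So after a constant number of applications of Lemma~\ref{lem:sd}, we may assume that $G_1,G_2$ are simple triangulations of face-width at least $\rho(\Sigma)$. Apply the lemma once more to get $L'$ such that $(\sd G_1,\sd G_2,K,L')$ encodes $(X,k)$. Let $\bar w$ be the largest weight, and put
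\[ Q:=L'(2\bar w+1)+1,\qquad K':=Q^2(K+1)-1 . \]

We obtain $H_i$ from $\sd G_i$ as follows. For each edge $e$ of $G_i$, replace its midpoint by a path on $m_e:=Qw(e)+1$ vertices that runs across $e$. Join all these vertices to both ends of $e$. The two edges that joined the midpoint to face centres now start at the two respective ends of the path. The result is a simple triangulation, and hence it is $3$-connected. It contains a subdivision of $G_i$, so its face-width is at least $\rho(\Sigma)$.

(i) Take the joint embedding of $(\sd G_1,\sd G_2)$ given by (E1). Draw each new path close to the midpoint that it replaces, and each bunch of $m_e$ edges close to the corresponding half of $e$. The result is faithful. A crossing between edges of weights $w$ and $w'$ turns into $(Qw+1)(Qw'+1)$ crossings. So the total number of crossings is at most
\[ Q^2K+L'(2Q\bar w+1)<Q^2(K+1). \]

(ii) By Theorem~\ref{thm:unique}, the given joint embedding is homeomorphic. For each edge $e$ of $G_1$ or $G_2$, choose one of its $m_e$ paths of length two, uniformly and independently at random. The chosen paths form a homeomorphic joint embedding of $(G_1,G_2)$. A crossing between a path of $e$ and a path of $e'$ contributes $w(e)w(e')/(m_em_{e'})\le Q^{-2}$ to the expected cost. Hence some choice has cost at most $K'/Q^2<K+1$, and (E2) applies.
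\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:tri}, in each of the three problems $(H_1,H_2,K')$ is a positive instance if and only if $X$ has a $k$-clique. This proves hardness under restriction~(a).

For (b) we use the known technique of replacing vertices by cubic walls~\cite{H06,PSS,H25}. Replace each vertex of $H_i$, of degree $d$ say, by a cylindrical grid with $K'+2$ concentric {\em rings} of length $d$ and with $d$ radial {\em spokes}. Attach the $d$ old edges, in their cyclic order, to the outer ends of the spokes. The resulting graph is simple and $3$-connected. Indeed, each grid is $3$-connected, so deleting two vertices leaves every grid connected. The deletion destroys at most two old edges, and $H_i$ is $3$-edge-connected.

Now split each vertex of degree $4$ into two adjacent vertices, each of which keeps one ring edge and one of the other two edges. Such a split can be done within the embedding, and it preserves simplicity and $3$-connectivity. Let $H'_i$ be the cubic map so obtained. In each of its walls, the rings are still disjoint cycles, and the spokes are disjoint paths that meet every ring.

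If $X$ has a $k$-clique, we draw the walls in small neighbourhoods of the vertices in the drawing of Proposition~\ref{pro:tri}(i). This gives a faithful joint embedding of $(H'_1,H'_2)$ with at most $K'$ crossings.

Conversely, take any joint embedding of $(H'_1,H'_2)$ with at most $K'$ crossings. Every wall has an uncrossed ring; select one. Extend each old edge at both ends along its spokes until it first reaches the selected rings. Keep only these extended edges and the selected rings. Delete one edge from each selected ring, and contract the remaining uncrossed path to a point. This is a joint embedding of $(H_1,H_2)$ with at most $K'$ crossings, so $X$ has a $k$-clique by Proposition~\ref{pro:tri}(ii).
\qed\end{proof}

\section{Conclusions}\label{sec:concl}

Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} proved that the joint crossing number is fixed-parameter tractable in the number of crossings. Our reduction gives a negative result for another natural parameter.

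\begin{theorem}\label{thm:W1}
{\sc Joint Homeomorphic Crossing Number} in the torus and in the Klein bottle, and {\sc Joint OP-Homeomorphic Crossing Number} in the torus, are W[1]-hard when parameterized by $|E(G_1)|$.
\end{theorem}
\begin{proof}
In the maps $R$ and $B$ of Theorem~\ref{thm:flat}, replace every edge of weight $w$ by $w$ parallel edges. Drawing these side by side turns cost into number of crossings. Conversely, a random choice of one edge from each bunch has expected cost equal to the number of crossings. So the optimum is unchanged. The first map depends only on $k$, and {\sc Clique} is W[1]-hard in $k$~\cite{DF}.
\qed\end{proof}

Hlin\v{e}n\'y and Salazar~\cite{HS} mention as open whether, in the torus, some optimal joint embedding always has all vertices of one graph in a single face of the other. In the double torus this fails by~\cite{RS}. An arrangement of three geodesics shows that it also fails in the torus.

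\begin{proposition}\label{pro:oneface}
There are two maps in the torus that have a faithful joint embedding with $6$ crossings, while every homeomorphic joint embedding with all vertices of one map in a single face of the other has at least $7$ crossings.
\end{proposition}
\begin{proof}
Let $G$ be the quotient of the trihexagonal tiling with unit edges by its translation lattice. It has three vertices, and its six edges form three straight $2$-cycles, two through each vertex. In the usual position, $G$ and its dual $G^*$ have $6$ crossings.

Suppose that all vertices of $h(G)$ lie in one face of $G^*$, dual to the vertex $p$ of $G$. The images of the three cycles trace closed walks in $G$ through $p$. These walks are noncontractible and pairwise non-homotopic, even up to reversal. The shortest nonzero lattice vectors have length $2$, so each walk has at least two edges, with equality only if it is a straight cycle. Only two straight cycles contain $p$, so there are at least $7$ crossings.

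Suppose instead that all three vertices of $h(G^*)$ lie in one face of $G$. The faces of $G$ are $2$-colourable, so each of the six edges of $h(G^*)$ is crossed an even number of times. With at most $6$ crossings, three edges would be uncrossed, and they would contain a cycle lying in a disc. But every cycle of $G^*$ is a noncontractible $2$-cycle.
\qed\end{proof}

One case is covered neither by Theorem~\ref{thm:main} nor by the known algorithms. It is {\sc Joint Crossing Number} in the projective plane, where the embeddings are not prescribed. By~\cite{AB}, this amounts to minimizing the dual width of a single graph over its projective embeddings, and we do not know whether that can be done in polynomial time. Also, the relative gap in our reduction is only inverse polynomial, so it does not rule out a polynomial-time approximation scheme in the torus.

\end{document}
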